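\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{lemma}[subsubsection]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[subsubsection]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[subsubsection]{Remark}
\newtheorem{example}[subsubsection]{Example}
\numberwithin{equation}{subsubsection}

\newcommand{\SH}{\mathcal{SH}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\Spec}{\operatorname{Spec}}
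\newcommand{\id}{\operatorname{id}}

\title{Quadratic local terms at arbitrary fixed points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We express the Lefschetz-Verdier local terms of a constructible motivic spectrum through naive local terms, for an arbitrary endomorphism of a variety over a perfect field, with the exponential characteristic inverted. There is no condition on the singularities or on the fixed locus, and correspondences which are \'etale on one side are allowed. The Witt class of a local term is a finite linear combination of traces on stalks along arcs, whose coefficients form a quadratic analogue of the Reidemeister trace. The same holds in a family of quotients of the Grothendieck-Witt ring which together determine the local term. At an isolated, possibly degenerate, fixed point on an invariant normal crossing divisor we obtain a closed formula in terms of local $\Aff^1$-degrees.
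\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Lefschetz-Verdier formula (\cite[III]{SGA5}) distributes a global trace among the components of the fixed locus. The resulting \emph{local terms} are defined by duality, and one would like to read them off from the stalks of the coefficient object. For sheaves this was done on curves in \cite[IIIB]{SGA5}. In higher dimension it has been done under hypotheses on the directions normal to the fixed locus: weak hyperbolicity (\cite{GM}), contraction (\cite{Pin}, \cite{Fuj}, \cite{Var}) or transversality (\cite{Var2}). The logarithmic trace formula of Kato and Saito (\cite{KS}) allows degenerate fixed points on the boundary of an open variety.

In motivic homotopy theory, local terms lie in the Grothendieck-Witt ring $GW(k)$ of the base field. Hoyois computed them at simple fixed points of smooth varieties, for constant coefficients (\cite{Hoy}). Jin studied them for all constructible motivic spectra, and proved that those of a contracting correspondence are the naive ones, under a hypothesis on nearby cycles which holds in characteristic $0$ or with rational coefficients (\cite{Jin}). We know of no earlier formula for general motivic coefficients at a degenerate fixed point. Already for a map of the line which is tangent to the identity, the stalk at the fixed point does not determine the local term.

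We show that finitely many stalks suffice, provided that they are taken along \emph{arcs}, that is, germs of smooth curves centred at fixed points. Let $k$ be a perfect field of exponential characteristic $p$. For $n\geqslant1$ put $n_\epsilon=\sum_{i=0}^{n-1}\langle(-1)^i\rangle\in GW(k)$.

\begin{theorem}[see Theorem~\ref{th:main}]\label{th:intro}
Let $f$ be an endomorphism of a separated $k$-scheme of finite type $X$, let $K\in\SH_c(X)[1/p]$, and let $n$ be a power of a prime $\ell\neq p$. There are finitely many arcs $\gamma$ centred at fixed points of $f$, with residue fields $\kappa(\gamma)$ finite over $k$, together with parallel transports $T_\gamma$ from the stalk of $K$ along $\gamma$ to its stalk along $f\circ\gamma$ and multiplicities $\mu_\gamma\in GW(\kappa(\gamma))$, with the following property. For every $u:f^*K\to K$ and every proper connected component $\beta$ of the fixed locus,
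\[
LT_\beta(u)\equiv\sum_{\gamma\textrm{ centred in }\beta}\Tr_{\kappa(\gamma)/k}\bigl(\mu_\gamma\cdot LT_\gamma(u)\bigr)\pmod{n_\epsilon},
\]
where the naive local term $LT_\gamma(u)$ is the trace of $u\circ T_\gamma$ (Definition~\ref{def:naive}).
\end{theorem}

For $n=2$ this is an equality in the Witt ring $W(k)$. As $n$ runs through the powers of $2$, or of any odd prime if $p=2$, the congruences determine $LT_\beta(u)$. The scheme $X$ may be singular, $f$ need not be finite or dominant, $\beta$ may be non-reduced and of any dimension, and $K$ may be wildly ramified. Theorem~\ref{th:main} is an identity of zero-cycles on the fixed locus, and holds for all correspondences whose second leg is \'etale.

The arcs depend on $n$, and we do not obtain a single finite formula in $GW(k)$. The reason for reducing modulo $n_\epsilon$ can be seen on the Kummer motive. Its stalks along the arcs $t$ and $\lambda t$ differ by the symbol $[\lambda]$. Extracting roots of $\lambda$ makes this symbol divisible by $n_\epsilon$, but in general does not make it zero.

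The multiplicities come from intersecting the graph with the diagonal on a covering space, as for the Reidemeister trace in topology (\cite{Wec}). We evaluate them in the following situation.

\begin{theorem}[see Theorem~\ref{th:closed}]
Let $x$ be an isolated rational fixed point of an endomorphism of a smooth variety. Assume that $x$ lies on a strict normal crossing divisor, each of whose components is its own inverse image, and that $K$ is the extension by zero of a tame object on the complement. Then, modulo $n_\epsilon$, the local term $LT_x(u)$ is given by the closed formula~\eqref{eq:closed}, whose multiplicities are Eisenbud-Khimshiashvili-Levine forms.
\end{theorem}

The proof of Theorem~\ref{th:intro} has three ingredients.
\begin{enumerate}
\item \emph{Parallel transport for motives.} A sheaf with finite coefficients is trivialized by a finite cover, but a motive is not. We prove instead that, modulo $n_\epsilon$ and after an alteration, the identity of a motive can be continued from the diagonal to its neighbourhood in a Kummer cover of $X\times X$ (Proposition~\ref{prop:exist}).
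\item \emph{A Reidemeister trace.} The class of the diagonal lifts to this cover. Its restriction to the graph lies in a group which, by Morel's connectivity theorem, is generated by arcs (Section~\ref{sec:reid}).
\item \emph{Invariant boundaries.} The locus where $K$ is singular is in general not invariant under $f$. One blow-up separates its non-invariant part from the fixed locus (Lemma~\ref{lm:blowup}).
\end{enumerate}
The use of covers of $X\times X$ which split along the diagonal is borrowed from ramification theory (\cite{KS}, \cite{AS}). The role of finite coefficients and of the $N$-th power map is modelled on Verdier's theory of monodromic sheaves (\cite{Ver}), as used in \cite{Var2}. The generation by arcs resembles Wiesend's description of class groups (\cite{Wie}). Section~\ref{sec:local} proves the two theorems, and the construction of the transports is postponed to Section~\ref{sec:transport}.

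\section{Preliminaries}

\subsection{Notations and conventions}

\subsubsection{}
We fix a perfect field $k$ of exponential characteristic $p$, a prime $\ell\neq p$ and a power $n$ of $\ell$. Unless another base field is named, schemes are separated of finite type over $k$ and products are over $k$. We write $\SH(X)$ for the motivic stable homotopy category if $p=1$, and for its $\mathbb{Z}_{(\ell)}$-localization if $p>1$. We denote by $\SH_c(X)$ the constructible objects, by $\KK_X$ the exceptional inverse image of $\one_k$, and by $\DD$ the functor $\underline{Hom}(-,\KK_X)$. We put $\GG=\one(1)[1]$.

\subsubsection{}\label{num:facts}
We use the following facts.
\begin{enumerate}
\item The functors $f_*$ and $f^!$ commute with external products, and $\DD\DD K\simeq K$ for constructible $K$ (\cite[\S3.1]{Jin}).
\item Universal homeomorphisms induce equivalences, and constructible objects over a field are dualizable (\cite{EK}). By continuity, a constructible object is dualizable on a dense open subscheme.
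\item The restrictions to the points of a scheme are jointly conservative (\cite[App.~B]{BH}).
\end{enumerate}
It follows that $\pi_*$ is conservative for $\pi$ finite. Indeed, one reduces to a separable field extension, for which the identity is a direct summand of $\pi^*\pi_*$.

\subsubsection{}\label{num:E}
By Morel's theorems (\cite{Mor}), the sphere spectrum is connective and its zeroth homotopy module is $K^{MW}_*$. Put $\Lambda_*=K^{MW}_*/(n_\epsilon)$ and $\Lambda=\Lambda_0=GW/(n_\epsilon)$. If $p>1$, then $n_\epsilon-n$ is nilpotent, so that $\Lambda_*$ is killed by a power of $\ell$. Let $\EE\in\SH(k)$ be the commutative ring spectrum in the heart of the homotopy $t$-structure which corresponds to $\Lambda_*$. \emph{All cohomology is taken with coefficients in $\EE$}: for $M\in\SH(X)$ we put
\[
H^a(X,M)=\operatorname{Hom}(\one_X,M\otimes\EE_{|X}[a]).
\]
By \ref{num:facts}(1), the functors $f_*$ and $f^!$ commute with $\otimes\EE$. For a finitely generated field $F/k$, the group $H^a(F,\GG^{b})$ is $\Lambda_b(F)$ if $a=0$ and vanishes otherwise. The $N$-th power map of $\Gm$ acts on $\GG$ by $N_\epsilon$.

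\subsubsection{}
A \textbf{pair} $(X,U)$ is a scheme with an open subscheme, whose inclusion is always denoted by $j$. A morphism of pairs maps the open part into the open part.

\subsection{Traces}

\subsubsection{}\label{num:trace}
Let $c=(c_1,c_2):C\to X\times X$ be a correspondence and let $i:\Fix(c)\to C$ be the base change of the diagonal $\delta$. For $K\in\SH_c(X)$ we have $\delta^!(K\boxtimes\DD K)\simeq\underline{Hom}(K,K)$ (\cite[\S3.1]{Jin}), so the identity defines a map $\one_X\to\delta^!(K\boxtimes\DD K)$. Its pullback along $c$ is the first arrow in
\begin{equation}\label{eq:trace}
\one\to i^!(c_1^*K\otimes c_2^*\DD K)\xrightarrow{u}i^!(c_2^!K\otimes c_2^*\DD K)\to i^!c_2^!\KK_X=\KK_{\Fix(c)}.
\end{equation}
This composite is the \textbf{trace} $\Tr(u)$ of $u:c_1^*K\to c_2^!K$. It agrees with the one of \cite[\S3.2]{Jin}, since both are the Verdier pairing $\langle u,\id\rangle$ (\cite[III \S4]{SGA5}, \cite[\S2]{LZ}). For a proper component $\beta$ of $\Fix(c)$, the local term $LT_\beta(u)$ is the push-forward of $\Tr(u)_{|\beta}$ to $\Spec k$. From now on we regard $\Tr(u)$ as an element of $H^0(\Fix(c),\KK)$.

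\subsubsection{}\label{num:ops}
Traces commute with \'etale pullback and proper push-forward of correspondences (\cite[\S4]{Jin}), and are additive in cofiber sequences (\cite[\S3.2]{Jin}). Call a closed subset $Z\subset X$ \textbf{invariant} if $c_2^{-1}(Z)\subset c_1^{-1}(Z)$. If $U$ is the complement of such a $Z$, then $\Tr(u)$ is the sum of the traces of the induced correspondences on $K_{|Z}$ and on $j_!K_{|U}$ (\cite[\S5.2]{Jin}). By adjunction, a cohomological correspondence on $j_!K_{|U}$ is the same as its restriction to $c_1^{-1}(U)$.

\subsection{Contractions}
The following lemma is classical for sheaves (see \cite{Ver}).

\begin{lemma}\label{lm:contr}
Let $a:\Aff^1\times Z\to Z$ be an action of the multiplicative monoid, and let $q=a(0,-):Z\to O$ be the resulting retraction onto a closed subscheme. Let $M\in\SH(Z)$ be such that $a^*M\simeq pr^*M$ on $\Gm\times Z$. Then $q_*M\to M_{|O}$ is an isomorphism.
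\end{lemma}
\begin{proof}
By localization we may assume that $M_{|O}=0$. Then $a^*M$ vanishes on $\{0\}\times Z$, so the given isomorphism extends to a map $a^*M\to pr^*M$ on $\Aff^1\times Z$. As $qa=q\circ pr$, we get a map
\[
q_*M\to q_*a_*a^*M\to q_*pr_*pr^*M\simeq q_*M.
\]
The last isomorphism is given by restriction to $1$, and equally by restriction to $0$. So the composite is both invertible and zero.
\end{proof}

\subsubsection{}\label{num:snc}
Let $U$ be the complement of a strict normal crossing divisor $t_1\cdots t_r=0$ in a smooth scheme. By smooth base change and Lemma~\ref{lm:contr} for $\Aff^r$, the restriction of $j_*\one$ to the stratum $t_1=\dots=t_r=0$ is the cohomology of $\Gm^r$. This is $\bigoplus_{I\subset\{1,\dots,r\}}\GG^{-|I|}$, with basis the symbols $[t_I]=\prod_{i\in I}[t_i]$.

\subsection{Alterations}

\subsubsection{}\label{num:alt}
An alteration of integral schemes is called \textbf{admissible} if it is birational when $p=1$, and of degree prime to $\ell$ when $p>1$. We use three results.
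\begin{enumerate}
\item (Hironaka; Gabber, \cite[X Thm.~2.1]{ILO}) If $X$ is integral and $Z\subsetneq X$ is closed, there is an admissible alteration $X'\to X$ with $X'$ smooth and quasi-projective, such that the inverse image of $Z$ is the support of a strict normal crossing divisor.
\item (\cite[Thm.~1.1]{ADK} if $p=1$; \cite[X Thm.~3.5]{ILO} if $p>1$) By admissible alterations of the source and the target, a dominant morphism of integral projective schemes can be turned into a morphism $g:Y\to S$ of smooth projective schemes which is log smooth for strict normal crossing divisors $W\subset S$ and $g^{-1}(W)_{red}\subset Y$.
\item (\cite[\S2.3]{Jin}) If $Z\subset X$ is closed, then $\SH_c(X)$ is generated as a thick subcategory by Tate twists of objects $g_*\one_Y$, where $g:Y\to X$ is projective, $Y$ is smooth, and $g^{-1}(Z)$ is empty, all of $Y$, or the support of a strict normal crossing divisor.
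\end{enumerate}
In (2) we have discarded the horizontal boundary components of $Y$. This is harmless, since log smoothness means that $g^*\Omega^1_S(\log W)\to\Omega^1_Y(\log)$ is locally split injective.

\begin{lemma}\label{lm:retr}
Let $\pi:X'\to X$ be an admissible alteration of varieties over an extension of $k$. Over a dense open subscheme of $X$, the morphism $\pi$ is finite and the unit $\one\to\pi_*\one$ has a retraction.
\end{lemma}
\begin{proof}
We follow \cite[App.~B]{LYZ}. We may assume $p>1$. By continuity and \ref{num:facts}(2), we may assume that $\pi$ is a separable extension of a field $F$. The composite of the unit with the trace $\pi_*\one\to\one$ is an element of $GW(F)_{(\ell)}$ of rank prime to $\ell$. It is invertible because the elements of rank $0$ are nilpotent.
\end{proof}

\section{Transports and the Reidemeister trace}\label{sec:reid}

\subsection{Kummer neighbourhoods of the diagonal}

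\begin{definition}
Let $(X,U)$ be a pair, let $m_1,\dots,m_s$ be units on $U$, and let $N\geqslant1$ be prime to $p$. A \textbf{Kummer neighbourhood} of level $N$ is a finite morphism $\rho:P\to X\times X$ together with a lift $e:X\to P$ of the diagonal, such that $P^\circ=\rho^{-1}(U\times U)$ is the \'etale cover
\[
\sigma_a^N=p_1^*m_a/p_2^*m_a\qquad(1\leqslant a\leqslant s)
\]
and $e_{|U}$ is given by $\sigma_1=\dots=\sigma_s=1$.
\end{definition}

\begin{definition}
Let $L\in\SH(U)$ be dualizable. On $P^\circ$ put $\mathcal{H}=\rho^*(L\boxtimes L^\vee)=\underline{Hom}(p_2^*L,p_1^*L)$. A \textbf{transport} for $L$ on $P$ is an element
\[
T\in H^0(X,e^*j_*\mathcal{H})
\]
whose restriction to $U$ is the identity of $L$, and which has an inverse for composition in $H^0(X,e^*j_*\mathcal{H}^\vee)$.
\end{definition}

Kummer neighbourhoods and transports pull back along any morphism of pairs $(X',U')\to(X,U)$, by base change along $X'\times X'\to X\times X$.

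\begin{proposition}\label{prop:exist}
Let $X$ be reduced and $K\in\SH_c(X)$. There are a dense open $U\subset X$ on which $L=K_{|U}$ is dualizable, and a proper morphism $\pi:X'\to X$, such that:
\begin{enumerate}
\item $\pi$ is finite over $U$, and $\one_U\to\pi_*\one$ has a retraction $\theta$;
\item $\pi^*L$ has a transport on a Kummer neighbourhood of $(X',\pi^{-1}(U))$.
\end{enumerate}
\end{proposition}
The proof is given in Section~\ref{sec:transport}. The transport constructed there is unique up to raising the level (Remark~\ref{rm:unique}).

\subsection{The class of the diagonal}

\subsubsection{}
Let $P$ be a Kummer neighbourhood of $(X,U)$. Put $P_1=\rho^{-1}(U\times X)$ and $P_2=\rho^{-1}(X\times U)$. For $M\in\SH(P^\circ)$ put
\[
Q_P(M)=(P_1\to P)_!(P^\circ\to P_1)_*M,\qquad Q'_P(M)=(P_2\to P)_*(P^\circ\to P_2)_!M.
\]
These agree on $P_1$, which gives a map $Q_P(M)\to Q'_P(M)$. There are also products $j_*A\otimes Q_P(M)\to Q_P(A\otimes M)$.

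\begin{lemma}\label{lm:commute}
For $B\in\SH(U)$, the map $Q_P(p_2^*B)\to Q'_P(p_2^*B)$ is an isomorphism.
\end{lemma}
\begin{proof}
As $\rho_*$ is conservative, we must show that $\rho_*Q'_P(p_2^*B)$ vanishes on $(X-U)\times X$. For $g:Y\to X$ put $Y^\circ=g^{-1}(U)$. Let $\Theta_Y^\circ$ be the extension by zero of $(g\times\id)^*\rho_*\one\otimes p_2^*B$ from $Y^\circ\times U$ to $Y\times U$, and let $\Theta_Y$ be its direct image on $Y\times X$. Then $\rho_*Q'_P(p_2^*B)=\Theta_X$. If $g$ is proper, $(g\times\id)_*\Theta_Y$ is obtained like $\Theta_X$, after tensoring the object on $U\times U$ with $p_1^*g_*\one$. By \ref{num:alt}(3), it is therefore enough to show that $\Theta_Y$ vanishes on $(Y-Y^\circ)\times X$ when $Y$ is smooth and $Y-Y^\circ$ is a strict normal crossing divisor.

The object $\Theta_Y$ only depends on $(Y,Y^\circ)$ and on the units $g^*m_a$ modulo $N$-th powers. Let $Y_0$ be a component of the divisor. A unit equal to $1$ on $Y_0$ is an $N$-th power on a Nisnevich neighbourhood of $Y_0$. Working Nisnevich-locally along $Y_0$, we may thus assume
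\[
Y=\Aff^1\times Y_0,\qquad Y^\circ=\Gm\times Y_0^\circ,\qquad g^*m_a=t^{b_a}m'_a,
\]
where $t$ is the coordinate of $\Aff^1$ and the $m'_a$ are units on $Y_0^\circ$. Let $\lambda\in\Aff^1$ act by $t\mapsto\lambda^Nt$. The action of $\Gm$ lifts to the cover by $\sigma_a\mapsto\lambda^{b_a}\sigma_a$, so Lemma~\ref{lm:contr} applies to both $\Theta_Y$ and $\Theta_Y^\circ$. Hence $\Theta_{Y|Y_0\times X}\simeq q_*\Theta_Y$ is the direct image of $q_*\Theta_Y^\circ\simeq\Theta^\circ_{Y|Y_0\times U}=0$.
\end{proof}

\subsubsection{}\label{num:diag}
Since $\rho$ is \'etale over $U\times U$, we have $e^!p_2^*\KK_U\simeq\one_U$ over $U$. By Lemma~\ref{lm:commute} and base change, $e^!Q_P(p_2^*\KK_U)\simeq j_*\one_U$. We denote by
\[
[\Delta]_P\in H^0(X,e^!Q_P(p_2^*\KK_U))
\]
the unique class which restricts to $1$ on $U$.

\subsubsection{}
For a pair $(C,V)$ and a closed immersion $i:F\to C$ put
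\[
A^a_F(C,V)=H^a(F,i^!j_!\KK_V).
\]
The product $i^*j_*\one\otimes i^!j_!\KK_V\to i^!j_!\KK_V$, followed by $j_!\KK_V\to\KK_C$, defines a pairing
\[
\langle-,-\rangle:H^0(F,i^*j_*\one)\times A^0_F(C,V)\to H^0(F,\KK_F).
\]

\subsubsection{}\label{num:setting}
Let $c:C\to X\times X$ be a correspondence for which $X-U$ is invariant, so that $C^\circ=c_1^{-1}(U)$ is contained in $c_2^{-1}(U)$. Let $\xi:\one\to c_2^!\one_U$ be a map on $C^\circ$. It induces $c_2^*\KK_U\to\KK_{C^\circ}$. Put $C_P=C\times_{X\times X}P$, and let $C_P^\circ$ be the inverse image of $C^\circ$. The inverse image of $e(X)$ in $C_P$ is $\Fix(c)$, and we write $i$ for its inclusion. The pullback of $Q_P(M)$ to $C_P$ is $j_!c^*M$, because $P_1$ and $P^\circ$ both have inverse image $C_P^\circ$.

\begin{definition}
The \textbf{Reidemeister trace} $R\in A^0_{\Fix(c)}(C_P,C_P^\circ)$ is the image under $\xi$ of the pullback of $[\Delta]_P$ to $C_P$.
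\end{definition}

\begin{proposition}\label{prop:reid}
In the setting of \ref{num:setting}, let $L\in\SH(U)$ be dualizable with a transport $T$ on $P$, and let $v:c_1^*L\to c_2^*L$ be a map on $C^\circ$. Let $u$ be the cohomological correspondence on $j_!L$ whose restriction to $C^\circ$ is $v\otimes\xi$. Then
\[
\Tr(u)=\langle\tau(v),R\rangle,\qquad\textrm{where }\tau(v)=\tr(v\circ c^*T)\in H^0(\Fix(c),i^*j_*\one).
\]
\end{proposition}
\begin{proof}
Put $M=L\boxtimes(L^\vee\otimes\KK_U)$. By \ref{num:facts}(1) we have $j_!L\boxtimes\DD(j_!L)\simeq Q_{X\times X}(M)$. Consider the product
\[
T\cdot[\Delta]_P\in H^0(X,e^!Q_P(\rho^*M)).
\]
The trace of the finite \'etale map $P^\circ\to U\times U$ gives a map $\rho_*Q_P(\rho^*M)\to Q_{X\times X}(M)$. It sends this product to an element of
\[
H^0(X,\delta^!Q_{X\times X}(M))=H^0(X,\underline{Hom}(j_!L,j_!L))=H^0(U,\underline{Hom}(L,L)).
\]
This element is the identity, as one sees by restricting $T$ and $[\Delta]_P$ to $U$.

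By proper base change, the first arrow of~\eqref{eq:trace} is therefore the image under $C_P\to C$ of
\[
c^*T\cdot c^*[\Delta]_P\in H^0\bigl(\Fix(c),i^!j_!(c^*\mathcal{H}\otimes c_2^*\KK_U)\bigr).
\]
The remaining arrows of~\eqref{eq:trace} apply the pairing $c^*\mathcal{H}\to\one$ with $v$ to the first factor and $\xi$ to the second, and then map $j_!\KK$ to $\KK$. The result is $\langle\tau(v),R\rangle$.
\end{proof}

\subsection{Arcs}

\subsubsection{}
An \textbf{arc} in a scheme $C$ consists of a smooth curve $\Gamma$, a closed point $o$, a uniformizer $t$ at $o$, and a morphism $\gamma:\Gamma\to C$, which may be constant. We shrink $\Gamma$ around $o$ freely, and put $\Gamma^\circ=\Gamma-\{o\}$ and $\kappa(\gamma)=k(o)$. The \textbf{centre} of the arc is $\gamma_o:\Spec\kappa(\gamma)\to C$. By \ref{num:snc}, $o^*j_*\one$ is the cohomology of $\Gm$. Evaluation at $t=1$ is a map of algebras $\ev:o^*j_*\one\to\one$. It sends $[bt]$ to $[b]$ for a constant $b$.

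The dualizable objects on $\Gamma^\circ$, with morphisms $H^0(o,o^*j_*\underline{Hom}(A,B))$, form a rigid symmetric monoidal category, the category of \textbf{germs}. The \textbf{stalk} $M_\gamma$ of $M\in\SH_c(C)$ is the germ of $\gamma^*M$.

\begin{definition}\label{def:naive}
Let $c:C\to X\times X$ be a correspondence, $\gamma$ an arc in $C$, and $K\in\SH_c(X)$. Let $T_\gamma:(c_2^*K)_\gamma\to(c_1^*K)_\gamma$ be an isomorphism of germs. The \textbf{naive local term} of $u:c_1^*K\to c_2^*K$ along $\gamma$ is
\[
LT_\gamma(u)=\ev\bigl(\tr(u_\gamma\circ T_\gamma)\bigr)\in\Lambda(\kappa(\gamma)).
\]
We call $T_\gamma$ a \textbf{parallel transport} if it is the pullback of a transport along a lift of the arc to a Kummer neighbourhood, centred on the section $e$.
\end{definition}
For a constant arc at a fixed point $x$ and $T_\gamma=\id$, this is the usual trace of $u$ on $K_{|x}$.

\subsubsection{}
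Let $(C,V)$ be a pair and $F\subset C$ closed. Let $\gamma$ be an arc centred in $F$ with $\gamma(\Gamma^\circ)\subset V$. By biduality, $o^!j_!\KK$ is dual to $o^*j_*\one$. So for $\mu\in\Lambda(\kappa(\gamma))$, the functional $\mu\cdot\ev$ is an element of $A^0_o(\Gamma,\Gamma^\circ)$. We denote its push-forward by $\mu[\gamma]\in A^0_F(C,V)$. The projection formula gives
\begin{equation}\label{eq:proj}
\langle\tau,\mu[\gamma]\rangle=\gamma_{o*}\bigl(\mu\cdot\ev(\gamma^*\tau)\bigr).
\end{equation}

\begin{lemma}\label{lm:arcs}
We have $A^a_F(C,V)=0$ for $a>0$, and $A^0_F(C,V)$ is generated by the classes $\mu[\gamma]$.
\end{lemma}
\begin{proof}
Assume first that $C$ is smooth and $C-V$ is a strict normal crossing divisor. Let $Z\subset F$ be an integral closed subscheme of dimension $d$, contained in exactly $r$ components of the divisor. By \ref{num:snc} and duality, the exceptional restriction of $j_!\KK_V$ to a small dense open of $Z$ is $\bigoplus_I\GG^{|I|+d}[d]$. By \ref{num:E}, its cohomology at the generic point of $Z$ lies in degree $-d$. By localization, continuity and noetherian induction, $A^a$ vanishes for $a>0$, and every class in $A^0$ is a sum of classes supported at closed points.

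For a closed point $z$, pairing with the symbols $[t_I]$ gives
\[
A^0_z(C,V)\simeq\bigoplus_{I\subset\{1,\dots,r\}}\Lambda_{|I|}(k(z)).
\]
If $r=0$, the constant arc generates this group over $\Lambda(k(z))$. If $r>0$, for every $b\in(k(z)^\times)^r$ there is an arc $\gamma_b$ centred at $z$, with residue field $k(z)$, on which $t_i=b_it$. Its class has coordinates $\prod_{i\in I}[b_i]$. For $J\subset\{1,\dots,r\}$, let $b_J$ be obtained from $b$ by replacing the entries outside $J$ by $1$. Then $\sum_{J\subset I}(-1)^{|I-J|}[\gamma_{b_J}]$ has coordinate $\prod_{i\in I}[b_i]$ at $I$, and its other coordinates vanish. Since $K^{MW}_b$ is generated by symbols for $b>0$, the arcs generate.

In general we use induction on $\dim V$. We may assume that $C$ is reduced and $V$ is dense. Apply \ref{num:alt}(1) to the irreducible components of $C$, to obtain $\pi:(C',V')\to(C,V)$ with $V'=\pi^{-1}(V)$ and $(C',V')$ as above. By Lemma~\ref{lm:retr} and duality, there is a nowhere dense closed $Z\subset V$ outside which $\pi_*\KK\to\KK$ has a section. Localization gives an exact sequence
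\[
A^a_{F\cap\bar Z}(\bar Z,Z)\to A^a_F(C,V)\to G^a\to A^{a+1}_{F\cap\bar Z}(\bar Z,Z),
\]
where $G^a=H^a(F,i^!j_!(V-Z\to V)_*\KK)$. There is a similar sequence for $C'$ and $\pi^{-1}(Z)$, mapping to this one, and $G'^a\to G^a$ is split surjective. For $a\geqslant0$ the last term of the sequence for $C'$ vanishes by induction. So $A^a_F(C,V)$ is generated by the images of the groups attached to $(C',V')$ and to $(\bar Z,Z)$, for which the lemma is known.
\end{proof}

\section{Local terms along arcs}\label{sec:local}

\subsection{Invariant boundaries}
Proposition~\ref{prop:reid} requires an invariant boundary, which Proposition~\ref{prop:exist} does not provide. In this subsection $c_2$ is \'etale and $U\subset X$ is the complement of the zero locus of an ideal $J$. Pullbacks of ideals are inverse image ideals.

\begin{lemma}\label{lm:chain}
There is an \'etale morphism of correspondences $\tilde c\to c$ which is an isomorphism on the fixed schemes, with the following property. On its base $\tilde X$ there are ideals $J_0,\dots,J_b$, with sum $I$, such that $J_0$ is the pullback of $J$ and
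\begin{equation}\label{eq:chain}
\tilde c_1^*J_i=\tilde c_2^*J_{i+1}\quad(0\leqslant i<b),\qquad\tilde c_1^*I\subset\tilde c_2^*I.
\end{equation}
\end{lemma}
\begin{proof}
For $b\geqslant1$ let $C_b$ be the scheme of chains $(z_1,\dots,z_b)\in C^b$ with $c_1(z_i)=c_2(z_{i+1})$. Let $v_0=c_2(z_1)$ and $v_i=c_1(z_i)$ be the vertices, and put $J_i=v_i^*J$. Forgetting $z_1$, respectively $z_{b+1}$, defines a correspondence $\tilde c:C_{b+1}\to C_b\times C_b$. Its second leg is \'etale. It maps to $c$ by the \'etale morphisms $z_1$ and $v_0$, and its fixed scheme is $\Fix(c)$, embedded as the constant chains. The equalities in~\eqref{eq:chain} hold by construction.

At a fixed point, the maps forgetting the last link identify the henselian local rings of all the $C_b$. This ring is noetherian, so for some $b$ we have $J_{b+1}\subset J_0+\dots+J_b$ near that point. Pulling back along $\tilde c_1$ gives the same inclusion for all larger $b$. By quasi-compactness, for large $b$ it holds on an open neighbourhood of $\Fix(c)$ in $C_{b+1}$. We restrict $\tilde c$ to this neighbourhood.
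\end{proof}

\subsubsection{}\label{num:blowup}
Assume that $c$ itself satisfies~\eqref{eq:chain}, with $J_0=J$. Then $Z=V(I)$ is invariant and disjoint from $U$. Let $\hat X$ be the blow-up of $I$, with exceptional divisor $E$. Let $\hat C$ be the schematic closure of $c_1^{-1}(X-Z)$ in $C\times_{X\times X}(\hat X\times\hat X)$. This defines a correspondence $\hat c$ on $\hat X$, proper over $c$, with $\hat c_1^{-1}(\hat X-E)=c_1^{-1}(X-Z)$. In particular $E$ is invariant.

\begin{lemma}\label{lm:blowup}
There is an open subscheme $B\subset\hat X$ which contains the image of $\Fix(\hat c)$ and satisfies $B-E=U$.
\end{lemma}
\begin{proof}
On $\hat X$ the ideal $I$ is invertible, so $J_i=\mathfrak{a}_iI$ for ideals $\mathfrak{a}_i$ with $\sum_i\mathfrak{a}_i=\mathcal{O}$. Put $B=\hat X-V(\mathfrak{a}_0)$. Then $B-E=U$.

On $\hat C$ we have $\hat c_1^*\mathfrak{a}_i\cdot\hat c_1^*I=\hat c_2^*\mathfrak{a}_{i+1}\cdot\hat c_2^*I$. The ideal $\hat c_2^*I$ is invertible, because it is locally principal and trivial on a schematically dense open. It contains $\hat c_1^*I$, so that
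\[
\hat c_2^*\mathfrak{a}_{i+1}\subset\hat c_1^*\mathfrak{a}_i\qquad(0\leqslant i<b).
\]
Let $y$ be the image of a fixed point. If $y\in V(\mathfrak{a}_i)$, this inclusion shows that $y\in V(\mathfrak{a}_{i+1})$. As the $\mathfrak{a}_i$ have no common zero, $y$ does not lie in $V(\mathfrak{a}_0)$.
\end{proof}

\subsection{The general formula}

\begin{theorem}\label{th:main}
Let $c:C\to X\times X$ be a correspondence with $c_2$ \'etale, and let $K\in\SH_c(X)$. There are finitely many arcs $\gamma$ in $C$ centred in $\Fix(c)$, parallel transports $T_\gamma:(c_2^*K)_\gamma\to(c_1^*K)_\gamma$, and multiplicities $\mu_\gamma\in\Lambda(\kappa(\gamma))$, such that for every $u:c_1^*K\to c_2^!K=c_2^*K$,
\[
\Tr(u)=\sum_\gamma\gamma_{o*}\bigl(\mu_\gamma\cdot LT_\gamma(u)\bigr)\quad\textrm{in }H^0(\Fix(c),\KK).
\]
\end{theorem}
\begin{proof}
We use induction on $\dim X$, and may assume that $X$ is reduced. No choice made below depends on $u$.

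Choose $U$, $L$, $\pi$, $\theta$ and a transport as in Proposition~\ref{prop:exist}. These data pull back along \'etale morphisms. By Lemma~\ref{lm:chain} and \ref{num:ops}, we may therefore assume that we are in the situation of \ref{num:blowup}. The invariant subscheme $Z$ has smaller dimension than $X$, and $c_2^{-1}(Z)\to Z$ is \'etale. So the theorem holds for $K_{|Z}$.

By additivity it remains to treat the extension by zero of $K_{|X-Z}$. This object, with its cohomological correspondence, is the proper push-forward of the extension by zero from $X-Z$ to $\hat X$. By Lemma~\ref{lm:blowup} and \'etale invariance, we may restrict $\hat c$ to $C_B=\hat c^{-1}(B\times B)$. We now have the object $j_!L$ on the pair $(B,U)$. Its boundary is invariant, and $c_2$ is \'etale on $C_B^\circ$. We write $u_B$ for the cohomological correspondence induced by $u$.

Put $B'=B\times_XX'$ and $C'=C_B\times_{B\times B}(B'\times B')$, and let $U'\subset B'$ be the inverse image of $U$. The boundary of $(B',U')$ is invariant. On $C'^\circ$, the second leg is a base change of $\pi_{|U}$ followed by an \'etale morphism. Hence $\theta$ defines by adjunction a map $\xi:\one\to c_2^!\one$. Let $v$ be the pullback of $u$ to $C'^\circ$, and let $u'$ be the cohomological correspondence on $j_!\pi^*L$ given by $v\otimes\xi$. By proper base change, the push-forward of $u'$ to $B$ is the correspondence on $j_!(L\otimes\pi_*\one)$ given by the tensor product of $u_B$ with
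\[
c_1^*\pi_*\one\xrightarrow{\theta}\one\to c_2^*\pi_*\one.
\]
As $\theta$ is a retraction, this is the direct sum of $u_B$ and zero. So $\Tr(u_B)$ is the push-forward of $\Tr(u')$.

Pulling back from $X'$, we get a Kummer neighbourhood $P$ of $(B',U')$ and a transport $T$ for $\pi^*L$. Proposition~\ref{prop:reid} gives $\Tr(u')=\langle\tau(v),R\rangle$. By Lemma~\ref{lm:arcs}, we can write $R=\sum\mu_\gamma[\gamma]$ with finitely many arcs in $C'_P$. Put $T_\gamma=\gamma^*c^*T$. Then $\gamma^*\tau(v)=\tr(u_\gamma\circ T_\gamma)$. Projecting the arcs to $C$, we conclude by~\eqref{eq:proj}.
\end{proof}

\subsubsection{}
Theorem~\ref{th:intro} follows by taking $c=(f,\id)$ and pushing forward from $\beta$ to $\Spec k$, since push-forward along a finite separable extension is the transfer of quadratic forms (\cite{Hoy}). If $X$ is proper, the sum over all the arcs is, modulo $n_\epsilon$, the categorical trace of $u$ on the direct image of $K$ in $\SH(k)$, by \ref{num:ops}.

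\subsection{A closed formula}

\subsubsection{}\label{num:closed}
Let $X$ be smooth, and let $f$ be an endomorphism of $X$, defined near an isolated fixed point $x\in X(k)$. We shrink $X$ around $x$ freely. Let $y_1,\dots,y_d$ be \'etale coordinates centred at $x$, and let $U$ be the complement of $y_1\cdots y_r=0$. Assume that
\[
f^*y_i=\lambda_iy_i\qquad(1\leqslant i\leqslant r)
\]
for units $\lambda_i$. Let $P_N$ be the normal Kummer neighbourhood of level $N$ defined by $y_1,\dots,y_r$. Let $L$ be a dualizable object on $U$ with a transport on $P_N$. Every tame object (Definition~\ref{def:tame}) has one for some $N$, by Remark~\ref{rm:unique}.

Let $\tilde X$ be the finite \'etale cover $\sigma_i^N=\lambda_i$ of a neighbourhood of $x$. It is the normalization of $C_{P_N}$. Let $u:f^*L\to L$ be a map, and let $z\in\tilde X$ lie over $x$. We have $\Lambda_{-a}=\eta^a\Lambda$ for $a\geqslant0$, and $\eta[y]=\langle y\rangle-1$. So by \ref{num:snc}, the value of $\tau(u)$ at $z$ can be written as
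\[
\tau(u)_z=\sum_{I\subset\{1,\dots,r\}}a_{z,I}\,\Bigl\langle\prod_{i\in I}y_i\Bigr\rangle,\qquad a_{z,I}\in\Lambda(k(z)).
\]
The naive local term along an arc centred at $z$ on which $y_i=b_it$ is then $\sum_Ia_{z,I}\langle\prod_{i\in I}b_i\rangle$.

For disjoint subsets $I,J\subset\{1,\dots,r\}$, define $g^{I,J}=(g_1,\dots,g_d):\tilde X\to\Aff^d$ by
\[
g_i=\begin{cases}1-\sigma_i&\textrm{if }i\in I,\\ y_i&\textrm{if }i\in J,\\ y_i(1-\sigma_i)&\textrm{if }i\leqslant r,\ i\notin I\cup J,\\ y_i-f^*y_i&\textrm{if }i>r.\end{cases}
\]
If $z$ is a zero of $g^{I,J}$, it is an isolated one, and we let $\deg_z(g^{I,J})\in GW(k(z))$ be the local $\Aff^1$-degree over $k(z)$ in the coordinates $y_i$. Otherwise we put $\deg_z(g^{I,J})=0$. The local degree is the class of the Eisenbud-Khimshiashvili-Levine form (\cite{KW}).

\begin{theorem}\label{th:closed}
The local term at $x$ of the correspondence defined by $u$ on $j_!L$ is given in $\Lambda(k)$ by
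\begin{equation}\label{eq:closed}
LT_x(u)=\langle N\rangle^r\sum_{z\mapsto x}\Tr_{k(z)/k}\Bigl(\sum_{I\cap J=\emptyset}(-1)^{|J|}\,a_{z,I}\,\deg_z(g^{I,J})\Bigr).
\end{equation}
\end{theorem}
\begin{proof}
The coordinates give an isomorphism $\KK_X\simeq\GG^d[d]$. For a function $g$, write $\partial[g]$ for the boundary of the symbol $[g]$. It is a class with values in $\GG[1]$, supported on $g=0$. The class of the diagonal of $\Aff^1$ is $\partial[p_2^*y-p_1^*y]$, and the local degree of $(g_1,\dots,g_d)$ is the product of the classes $\partial[g_i]$.

Consider first the pair $(\Aff^1,\Gm)$. Then $P_2=\Gm\times\Aff^1$, with coordinates $y=p_2^*y$ and $\sigma$, and $P^\circ$ is the complement of $\sigma=0$. The symbol $\langle Ny\rangle[1-\sigma]$ vanishes on $\sigma=0$. So it lifts to a class in
\[
H^0(P_2-e(U),j_!\GG)=H^0(P-e(X),Q'_P(\GG)).
\]
We have $p_2^*y-p_1^*y\equiv Ny(1-\sigma)$ modulo $(1-\sigma)^2$. Hence the boundary of this lift restricts over $U$ to the class of the diagonal. By \ref{num:diag} it equals $[\Delta]_P$.

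In general, by the same uniqueness, $[\Delta]_P$ is the product of the pullbacks of this class along $y_1,\dots,y_r$ and of the classes $\partial[p_2^*y_i-p_1^*y_i]$ for $i>r$. The map $\tilde X\to C_P$ is finite and an isomorphism on the open parts, so we may compute $R$ on $\tilde X$. There it is
\[
\prod_{i\leqslant r}\partial\bigl(\langle Ny_i\rangle[1-\sigma_i]\bigr)\cdot\prod_{i>r}\partial[y_i-f^*y_i],
\]
where for $i\leqslant r$ the $i$-th factor has values in the extension by zero from $y_i\neq0$.

To pair with $\langle\prod_{i\in I}y_i\rangle$, we multiply the factors indexed by $I$ by $\langle y_i\rangle$, and then pass to constant coefficients. For $i\in I$ we obtain $\langle N\rangle\partial[1-\sigma_i]$. For the other $i\leqslant r$, the relation $[ab]=[a]+\langle a\rangle[b]$ gives $\langle N\rangle(\partial[y_i(1-\sigma_i)]-\partial[y_i])$. Expand the product and apply Proposition~\ref{prop:reid}.
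\end{proof}

\begin{example}
Let $X$ be a smooth curve in characteristic $0$, and let $f$ be \'etale at the isolated rational fixed point $x$. By the proof in \ref{num:proofexist}, every $K\in\SH_c(X)$ is tame on a punctured neighbourhood of $x$. Write $\tau(u)_z=a_z+b_z\langle y\rangle$. Then for every $u:f^*K\to K$, we have in $\Lambda(k)$
\[
LT_x(u)=\tr(u_x)+\langle N\rangle\sum_z\Tr_{k(z)/k}\Bigl(a_z\bigl(\deg_z(y(1-\sigma))-1\bigr)+b_z\deg_z(1-\sigma)\Bigr).
\]
A point with $\sigma(z)\neq1$ contributes the transfer of $\langle N\rangle(\langle1-\sigma(z)\rangle-1)a_z$. This has rank $0$, so the classical local term does not see it.

As a check, take $K=\one$, $u=\id$, $N=2$ and $f(y)=s^2y$. The formula gives
\[
1+\langle2\rangle(\langle1-s\rangle+\langle1+s\rangle-2)=\langle1-s^2\rangle,
\]
in agreement with \cite{Hoy}.
\end{example}

\section{Construction of the transports}\label{sec:transport}
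It remains to prove Proposition~\ref{prop:exist}.

\subsection{Tame objects}

\subsubsection{}\label{num:frame}
A \textbf{frame} consists of a smooth scheme $S$, a strict normal crossing divisor $W$ with complement $U$, and units $m_1,\dots,m_s$ on $U$, such that at each point every component of $W$ has a local equation which is a monomial in the $m_a^{\pm1}$. For $N$ prime to $p$, let $P_N$ be the normalization of $S\times S$ in the Kummer cover of level $N$. As $S$ is normal, the section $e$ extends to $S$, and $P_N$ is a Kummer neighbourhood. The maps $\sigma_a\mapsto\sigma_a^{N'}$ define morphisms $P_{NN'}\to P_N$ compatible with $e$.

Near a point of $S$ lying on $r$ components of $W$, we can change the $m_a$ by an element of $GL_s(\mathbb{Z})$ so that $m_1,\dots,m_r$ are equations of these components and the others are units. Then $(m_1,\dots,m_r):S\to\Aff^r$ is smooth. Put
\[
\Sigma_N=\Spec k[y,\sigma y,\dots,\sigma^Ny]\xrightarrow{(\sigma^Ny,\,y)}\Aff^1\times\Aff^1.
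\]
Normalization commutes with smooth base change, and the remaining units define an \'etale cover. So we obtain smooth morphisms $P_N\to\Sigma_N^r$, compatible with $N$, with the open parts and with the sections $\sigma=1$.

\begin{definition}\label{def:tame}
Give $S$ the log structure defined by $W$. A morphism $g:Y\to S$ of fine saturated Zariski log schemes is \textbf{good} if it is proper and log smooth, the log structure of $Y$ is trivial over $U$, and for every $y\in Y$ the map of cones
\[
\operatorname{Hom}(\overline{\mathcal{M}}_{Y,y},\mathbb{R}_{\geqslant0})\to\operatorname{Hom}(\overline{\mathcal{M}}_{S,g(y)},\mathbb{R}_{\geqslant0})
\]
is surjective. An object of $\SH(U)$ is \textbf{tame} if it lies in the thick subcategory generated by the $g_*Th(v)_{|U}$, for $g$ good and $v$ a virtual vector bundle on $Y$.
\end{definition}

A good morphism is smooth and proper over $U$, and its relative tangent bundle extends to $Y$ as the logarithmic one. So tame objects are dualizable and their duals are tame. Good morphisms are stable under fine saturated fiber products, so tame objects are stable under tensor products.

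\begin{proposition}\label{prop:tame}
Let $A$ and $B$ be tame objects on a frame. Then restriction to $U$ is an isomorphism
\[
\varinjlim_NH^*(S,e^*j_*\rho_N^*(A\boxtimes B))\xrightarrow{\sim}H^*(U,A\otimes B),
\]
where $N$ runs through the positive integers prime to $p$, ordered by divisibility.
\end{proposition}
\begin{proof}
Both sides are cohomological in $A$ and in $B$. So we may assume that these are generators, attached to good morphisms $g:Y\to S$ and $g':Y'\to S$. Put
\[
Z_N=P_N\times_{S\times S}(Y\times Y'),\qquad Z_0=Y\times_SY',
\]
and let $i:Z_0\to Z_N$ be the base change of $e$. We write $Z_N^\circ$ and $Z_0^\circ$ for the parts lying over $U\times U$. Thom spaces are locally trivial, and cohomology commutes with filtered colimits. By proper base change, it is therefore enough to prove that
\begin{equation}\label{eq:local}
\varinjlim_Ni^*j_*\one_{Z_N^\circ}\otimes\EE\to j_*\one_{Z_0^\circ}\otimes\EE
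\end{equation}
is an isomorphism. We check this at a point $(y,y')$ of $Z_0$, with $m_1,\dots,m_r$ chosen as in \ref{num:frame} at its image in $S$.

\emph{Reduction to a toric model.} Put $M=\overline{\mathcal{M}}_{Y,y}$, and let $G=\Spec k[M^{gp}]$. Choose a chart $z:Y\to\Spec k[M]$ near $y$. Then $g^*m_i=\varepsilon_iz^{a_i}$, with $a_i\in M$ and units $\varepsilon_i$. Let
\[
V=\Spec k[M]\times\Gm^r\to\Aff^r,\qquad(z,\varepsilon)\mapsto(\varepsilon_iz^{a_i})_i.
\]
This morphism is log smooth. As the log structure of $Y$ is trivial over $U$, the sum of the $a_i$ lies in no proper face of $M$. So the inverse image of $\Gm^r$ in $V$ is $G\times\Gm^r$. Consider
\[
\phi:Y\times G\to S\times_{\Aff^r}V,\qquad(y,h)\mapsto\bigl(g(y),\,hz(y),\,(\varepsilon_i(y)h^{-a_i})_i\bigr).
\]
This is a strict morphism between log smooth $S$-schemes. The relative logarithmic differentials of the target form the module $M^{gp}\otimes\mathcal{O}$, which maps isomorphically onto the summand $\Omega^1_G$ of those of the source. So $\phi$ is smooth (\cite[Prop.~3.12]{Kat}).

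Define $M'$, $G'$, $a'_i$, $V'$ and $\phi'$ in the same way for $Y'$. Together with \ref{num:frame}, we obtain compatible smooth morphisms
\[
Z_N\times G\times G'\to\Sigma_N^r\times_{\Aff^{2r}}(V\times V'),\qquad Z_0\times G\times G'\to V\times_{\Aff^r}V',
\]
under which the open parts correspond. By smooth base change, we may replace $S$, $Y$, $Y'$ by $\Aff^r$, $V$, $V'$. The point to be considered now lies in the closed subscheme $O=\Gm^r\times\Gm^r$ on which $z$ and $z'$ are the vertices of their toric varieties.

\emph{Contraction.} A surjective linear map of cones is surjective on the interiors. So there are cocharacters $w$ of $G$ and $w'$ of $G'$, interior to the two cones, with $\langle w,a_i\rangle=\langle w',a'_i\rangle>0$ for all $i$. Let $\Aff^1$ act on $z$ through $w$, on $z'$ through $w'$, on the $i$-th factor $\Sigma_N$ with weight $\langle w,a_i\rangle$, and trivially on $\varepsilon$ and $\varepsilon'$. This contracts $Z_N$ and $Z_0$ onto $O$, and $\Gm$ preserves their open parts. By Lemma~\ref{lm:contr}, the restriction of~\eqref{eq:local} to $O$ is
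\[
\varinjlim_Nq_*\one_{Z_N^\circ}\otimes\EE\to q_*\one_{Z_0^\circ}\otimes\EE,
\]
where $q$ is the projection to $(\varepsilon,\varepsilon')$. Explicitly,
\[
Z_N^\circ=\{(z,\varepsilon,z',\varepsilon',\sigma):\varepsilon_iz^{a_i}=\sigma_i^N\varepsilon'_iz'^{a'_i}\},
\]
with all coordinates in their tori, and $Z_0^\circ$ is the locus $\sigma=1$.

\emph{Splitting.} The homomorphism $a=(a_i):G\to\Gm^r$ is surjective. So there is a homomorphism $\psi:\Gm^r\to G$ such that $a\circ\psi$ is the $N_0p^\nu$-th power map, with $N_0$ prime to $p$. For $N$ divisible by $N_0$, the map
\[
Z_0^\circ\times\Gm^r\to Z_N^\circ,\qquad\bigl((z,\varepsilon,z',\varepsilon'),\zeta\bigr)\mapsto\bigl(z\psi(\zeta)^{N/N_0},\varepsilon,z',\varepsilon',\zeta^{p^\nu}\bigr)
\]
is a universal homeomorphism over $O$. Hence
\[
q_*\one_{Z_N^\circ}\simeq q_*\one_{Z_0^\circ}\otimes(\one\oplus\GG^{-1})^{\otimes r},
\]
and restriction to $Z_0^\circ$ is the projection onto the first summand. The transition from $N$ to $NN'$ is induced by $\zeta\mapsto\zeta^{N'}$. It is the identity on the first summand and a multiple of $N'_\epsilon$ on the others. Since $n_\epsilon$ is zero on $\EE$, only the first summand survives in the colimit.
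\end{proof}

\begin{remark}\label{rm:unique}
Let $L$ be tame. Proposition~\ref{prop:tame} for $(L,L^\vee)$ and $(L^\vee,L)$ gives, at some level, continuations $T$ and $T'$ of the identity. By the same proposition for $(\one,L\otimes L^\vee)$ and $(L\otimes L^\vee,\one)$, they are inverse to each other at a higher level. So $L$ has a transport on $P_N$ for some $N$. The injectivity also shows that, up to raising the level, this transport is unique, commutes with any given morphism of tame objects, and is compatible with tensor products.
\end{remark}

\subsection{Potential tameness}

\subsubsection{}
Call a scheme over a field $F\supset k$ \textbf{toroidal} if it is the pullback of a morphism $g:Y\to S$ as in \ref{num:alt}(2) along a $k$-morphism $\Spec F\to S-W$. Such a scheme is smooth and projective. By the motive of an $F$-scheme $h:Y\to\Spec F$ we mean $h_!\one_Y$.

Let $F/k$ be finitely generated. If $p=1$, put $\tilde F=F$. If $p>1$, let $\tilde F$ be the perfect closure of the fixed field of an $\ell$-Sylow subgroup of the absolute Galois group of $F$. In the latter case every finite subextension $F_1$ of $\tilde F/F$ has degree prime to $\ell$, and by the conjugacy of Sylow subgroups, every extension of $F_1$ of degree prime to $\ell$ embeds in $\tilde F$ over $F_1$.

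\begin{lemma}\label{lm:toroidal}
The category $\SH_c(\tilde F)$ is generated as a thick subcategory by the Tate twists of the motives of toroidal schemes.
\end{lemma}
\begin{proof}
It is generated by the Tate twists of the motives of projective schemes (\cite[Lemme 2.2.23]{Ayo}). We show by induction on the dimension that the motive of every $\tilde F$-scheme of finite type lies in the subcategory in question. By localization, it is enough to treat a dense open subscheme of an integral projective scheme $Y$.

Descend $Y$ to $Y_1$ over a finite subextension $F_1$. Write $Y_1$ as the generic fiber of a morphism of integral projective $k$-schemes, and apply \ref{num:alt}(2). Embed the function field $F_2$ of the new base in $\tilde F$ over $F_1$. The scheme $Y_1\otimes_{F_1}F_2$ is integral, since $Y$ is. The new generic fiber is thus an admissible alteration of it. Its base change to $\tilde F$ is toroidal, and one of the connected components $Y'$ of this base change is an admissible alteration of $Y$.

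The motive of $Y'$ lies in the subcategory. By induction, so does that of any dense open subscheme of $Y'$. By Lemma~\ref{lm:retr}, the motive of a small dense open subscheme of $Y$ is a retract of one of these.
\end{proof}

\subsubsection{Proof of Proposition~\ref{prop:exist}}\label{num:proofexist}
We treat the irreducible components separately and take the disjoint union at the end, with a common level. Compactifying, we may assume that $X$ is integral and proper, with function field $F$.

By Lemma~\ref{lm:toroidal} and continuity, there is a finite subextension $F'$ of $\tilde F/F$ over which $K$ lies in the thick subcategory generated by the twisted motives of finitely many toroidal $F'$-schemes. Say these come from $g_i:Y_i\to S_i$, with divisors $W_i\subset S_i$. Choose a projective model of $F'$ which maps to $X$ and to all the $S_i$. By continuity, the same statement holds over a dense open subscheme of this model which maps into each $S_i-W_i$.

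By \ref{num:alt}(1), we obtain an admissible alteration $S\to X$, with $S$ smooth and projective, and a strict normal crossing divisor $W\subset S$ whose complement maps into that open subscheme. The fine saturated pullbacks of the $g_i$ to $S$ are proper and log smooth, with trivial log structure over $S-W$. We now make two changes to $(S,W)$, each time replacing these morphisms by their fine saturated pullbacks.

First, choose a regular projective subdivision of the cone complex of $S$ in which the image of each cone of each $Y_i$ is a union of cones (see \cite[\S4]{AK}). Replace $S$ by the associated modification. Then every cone of $Y_i$ maps onto a cone of $S$. As the cone at a point $y$ maps into no proper face of the cone at $g_i(y)$, the $g_i$ are now good. This property is preserved by further base change.

Second, we enlarge $W$ so as to obtain a frame. Write the class of each component of $W$ as a difference of two very ample classes, and add to $W$ a collection of $\dim S+1$ general members of each of these linear systems. By Bertini's theorem the result is a strict normal crossing divisor. If $k$ is finite, we first replace $S$ by a component of its base change to a suitable extension of $k$ of $p$-power degree. At most $\dim S$ components pass through any point, so in each of the linear systems one of the added members avoids that point. Hence every component through the point has a local equation which is a unit on $S-W$. Choose finitely many units whose divisors generate the group of divisors of units on $S-W$. They define a frame.

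The pullback of $K$ to $S-W$ is tame, so it has a transport by Remark~\ref{rm:unique}. Put $X'=S$. Choose a dense open $U\subset X$ on which $K$ is dualizable, whose inverse image lies in $S-W$, and over which Lemma~\ref{lm:retr} applies. Restricting the transport along the morphism of pairs $(S,\pi^{-1}(U))\to(S,S-W)$ finishes the proof. \qed

\end{document}
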